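\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Boltzmann factor from the area of a curved energy surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, under equiprobability by area on $x_1^b+\cdots+x_N^b=E$, any $k\le N-2$ coordinates are within total variation $k/N$ of independent Boltzmann variables. This holds for every $b>0$, and the constant $1$ is optimal. For an arbitrary locally Lipschitz energy $\phi$, we prove that at almost every temperature the Boltzmann factor appears if and only if $\int|\nabla\phi|e^{-\beta\phi}<\infty$, and we find the exact order of the error.
\end{abstract}

\maketitle

L\'opez-Ruiz, Sa\~nudo and Calbet obtained the Boltzmann factor in Ref.~\onlinecite{source} by comparing the areas of the slices of the hyperplane $x_1+\cdots+x_N=E$. They closed by asking whether the surface $x_1^b+\cdots+x_N^b=N\epsilon$ leads in the same way to $e^{-x^b/b\epsilon}$. Here we answer this question for every $b$, with a sharp bound on the error. We then treat a general conserved quantity and determine when the Boltzmann factor appears, and how fast.

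As in Ref.~\onlinecite{source}, {\it equiprobability} means probability proportional to Euclidean area. On a general curved surface this differs from the Liouville measure, which is the area divided by the length of the gradient of the energy. The Liouville measure arises by conditioning independent variables on their sum. The area does not, because the gradient couples all the coordinates.

Much is known about the law of $k$ coordinates. Diaconis and Freedman proved an error $O(k/N)$ for $b=1,2$.\cite{df87} This was extended to other exponents for the cone measure, which is the Liouville measure in this case.\cite{rr} For general energies there are results on the Liouville measure\cite{df88,johnson} and on the enclosed volume.\cite{jp,bw} The area was studied by Mogul'skii\cite{mog} and by Naor and Romik,\cite{nr,naor} who obtained the bound $C_b(k/N+N^{-1/2})$ for $b\ge1$. In that range, therefore, the qualitative answer was already available. Recent work gives weak limits for the curvature measures of $\ell_p$ balls\cite{kmp} and the exponential order of the intrinsic volumes of Orlicz balls.\cite{sadok} Result (I) below removes the term $N^{-1/2}$, replaces $C_b$ by the optimal uniform constant, and includes the nonconvex range $0<b<1$. We know of no earlier counterpart of results (II) and (III) for the area.

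Consider $N$ agents with states $x_i$ in an open set $\Omega\subset\mathbb R^d$. The energy, or wealth, of an agent is a locally Lipschitz function $\phi:\Omega\to[0,\infty)$. We assume that $g=|\nabla\phi|$ does not vanish almost everywhere, and write
\begin{equation}
g_i=g(x_i),\qquad w=(g_1^2+\cdots+g_N^2)^{1/2}.
\end{equation}
The energy surface $\Sigma_N(E)$ consists of the points of $\Omega^N$ at which
\begin{equation}
\phi(x_1)+\cdots+\phi(x_N)=E,
\end{equation}
$\phi$ is differentiable at every $x_i$, and $w>0$. (By the coarea formula, the last two conditions discard no area for almost every $E$.) Let $dA$ be the Hausdorff measure of dimension $Nd-1$ on this surface, and $S_N(E)$ its total area. When $0<S_N(E)<\infty$, let $f_{N,k}$ be the law of the first $k$ agents under $dA/S_N(E)$. We compare it with products of the Boltzmann law
\begin{equation}
\gamma_\beta(dx)=Z(\beta)^{-1}e^{-\beta\phi(x)}dx,\qquad Z(\beta)=\int_\Omega e^{-\beta\phi}dx,
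\end{equation}
in the distance $\tv(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|=\frac12\|\mu-\nu\|$.

For a set $I$ of $k<N$ agents with total energy $s$, define an angle by $\sin^2\theta_I=\sum_{j\notin I}g_j^2/w^2$. Every Borel function $F\ge0$ satisfies
\begin{equation}
\int_{\Sigma_N(E)}F\sin\theta_I\,dA=\int_{\Omega^k}dx_I\int_{\Sigma_{N-k}(E-s)}F\,dA
\label{slice}
\end{equation}
(see Appendix A). On the hyperplane the angle is constant, and Eq.~(\ref{slice}) is the formula used in Ref.~\onlinecite{source}. On a curved surface the angle varies, but permutation symmetry fixes the mean of $\sin^2\theta_I$ at exactly $1-k/N$.

Take first $\phi(x)=x^b$ on $(0,\infty)$, with $E>0$ and $N\ge2$. By Eq.~(\ref{slice}) with $k=N-1$, the integral of $g_i/w$ over the surface is the volume of $\{x_1^b+\cdots+x_{N-1}^b<E\}$. Since $1\le\sum_ig_i/w\le N$, the area is finite for $b>0$ and infinite for $b<0$. The question therefore concerns only $b>0$, where we show the following.

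\medskip\noindent
{\bf (I)} {\it Let $b>0$, $1\le k\le N-2$ and $\beta=(N-1)/(bE)$. Then
\begin{equation}
\tv(f_{N,k},\gamma_\beta^{\otimes k})\le\frac kN .
\label{power}
\end{equation}
For each such $k$ and $N$, the left side tends to $k/N$ as $b\to\infty$.}
\medskip

By scaling we may take $E=1$, and $S_n(y)$ is proportional to $y^{(n-1)/b}$ for $y>0$. Put $s=x_1^b+\cdots+x_k^b$ and $u=(N-k-1)/b>0$, so that $\beta=u+k/b$. Let $q$ be the probability density on $(0,\infty)^k$ proportional to $(1-s)_+^u$. By Eq.~(\ref{slice}), the marginal of $\sin\theta_I\,dA/S_N$ is a multiple of $q$. Its mass is at least $1-k/N$, because $\sin\theta_I\ge\sin^2\theta_I$. Hence
\begin{equation}
f_{N,k}\ge(1-k/N)\,q.
\label{minor}
\end{equation}

Next we bound a ratio of densities, as is done for the sphere in Refs.~\onlinecite{df87} and \onlinecite{dsw}. Lebesgue measure gives $s$ a density proportional to $s^{k/b-1}$. The beta and gamma integrals then yield
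\begin{equation}
\frac{q}{\gamma_\beta^{\otimes k}}=\frac{\Gamma(\beta+1)}{\Gamma(u+1)}\,\beta^{-k/b}(1-s)_+^u\,e^{\beta s}\le\frac{\Psi(\beta)}{\Psi(u)},
\end{equation}
where $\Psi(u)=\Gamma(u+1)e^uu^{-u}$ and the maximum is at $1-s=u/\beta$. The function $\Psi(u)/\sqrt u$ decreases, by the classical inequality $\Gamma'(u)/\Gamma(u)<\ln u-1/(2u)$. Thus
\begin{equation}
\gamma_\beta^{\otimes k}\ge\sqrt{\frac{N-k-1}{N-1}}\;q\ge(1-k/N)\,q,
\end{equation}
the last step holding because $(j-1)/j^2$ decreases for $j\ge2$. Both laws dominate the same measure of mass $1-k/N$, and Eq.~(\ref{power}) follows.

For the sharpness, note that the largest coordinate always lies in $J=[N^{-1/b},1]$. By symmetry, one of the first $k$ coordinates lies in $J$ with probability at least $k/N$. As $b\to\infty$, the length of $J$ tends to zero, while the density of $\gamma_\beta$ is at most $\beta^{1/b}/\Gamma(1+1/b)\to1$. The same event therefore has vanishing probability under $\gamma_\beta^{\otimes k}$. This proves (I).

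The parameter in (I) is the geometrical inverse temperature $\partial\ln S_N/\partial E$. For $E=N\epsilon$ it tends to $1/(b\epsilon)$, so the limiting density is proportional to $\epsilon^{-1/b}e^{-x^b/b\epsilon}$, as proposed in Ref.~\onlinecite{source}.

We now return to a general $\phi$. Let $\mathcal B$ be the interior of $\{\beta\in\mathbb R:Z(\beta)<\infty\}$, and define
\begin{equation}
\beta_*=\inf\Big\{\beta\in\mathcal B:\int_\Omega|\nabla\phi|\,e^{-\beta\phi}dx<\infty\Big\},
\end{equation}
with $\inf\emptyset=+\infty$. For $\beta\in\mathcal B$, brackets denote averages over independent agents with law $\gamma_\beta$. Let $\epsilon$ and $v>0$ be the mean and the variance of $\phi$ under this law, and {\it take $E=N\epsilon$}. For $\beta>\beta_*$ put
\begin{equation}
W_N=\av w,\qquad L_N=\frac1{W_N}\Big\langle w\sum_{i=1}^N(\phi(x_i)-\epsilon)\Big\rangle,\qquad\beta_N=\beta+\frac{L_N}{Nv}.
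\end{equation}
The next two results are proved in Appendices C and D.

\medskip\noindent
{\bf (II)} {\it The following holds for almost every $\beta>\beta_*$, and for every $\beta>\beta_*$ such that $S_1(y)e^{-\beta y}$ is bounded in $y$. There are $c,C>0$, depending on $\phi$ and $\beta$, such that for all large $N$ we have $0<S_N(E)<\infty$, $|L_N|\le C\ln N$ and
\begin{equation}
\tv(f_{N,k},\gamma_{\beta_N}^{\otimes k})\le C\,\frac kN\qquad(1\le k\le N).
\label{upper}
\end{equation}
For $2\le k\le N$, every product probability measure $P$ on $\Omega^k$ satisfies
\begin{equation}
\tv(f_{N,k},P)\ge c\,\frac kN,
\label{lower}
\end{equation}
and the error at the uncorrected temperature is given by}
\begin{equation}
c\,\frac{k+|L_N|\sqrt k}{N}\le\tv(f_{N,k},\gamma_\beta^{\otimes k})\le C\,\frac{k+|L_N|\sqrt k}{N}.
\label{twosided}
\end{equation}
{\it The last upper bound also holds for $k=1$.}

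\medskip\noindent
{\bf (III)} {\it For almost every $\beta\in\mathcal B$ with $\beta<\beta_*$, the Boltzmann factor fails. Either $S_N(E)=\infty$ for infinitely many $N$, or there is $\eta>0$ such that, along a subsequence, some agent has energy above $\eta N$ with probability tending to one. In the second case $f_{N,1}$ does not converge to $\gamma_\beta$, even weakly.}
\medskip

If $\phi$ is convex on $\mathbb R^d$ and tends to infinity, its level sets bound convex bodies of diameter $O(1+y)$. Then $S_1(y)\le C(1+y)^{d-1}$, and (II) holds for every $\beta>0$. This covers all Orlicz spheres. If $\phi$ is monotone on an interval, then $S_1\le1$, and (II) holds for every positive $\beta\in\mathcal B$. On the other hand, the analytic energy $\phi(x)=x+1+\sin(e^x)$ on $(0,\infty)$ has $\mathcal B=(0,\infty)$ and $\beta_*=1$. Its Boltzmann law exists at all positive temperatures, but the area fails to produce it for almost every $\beta<1$.

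The logarithm in (II) does occur. Take $\phi(x)=-\ln x$ on $(0,1)$, so that $\beta_*=0$ and $\epsilon=1/(1+\beta)$, and let $1/2<\epsilon<1$. Under $\gamma_\beta$ we can write $g_i=e^{\epsilon\xi_i}$ with standard exponential variables $\xi_i$. Hence $\ln W_N$ is convex in $\epsilon$. For $1\le p<1/\epsilon$ we have $\max_ig_i\le w\le(\sum_ig_i^p)^{1/p}$, and Jensen's inequality gives $N^\epsilon\le W_N\le C_pN^{1/p}$. So $\ln W_N/\ln N\to\epsilon$, and convexity allows this limit to be differentiated:
\begin{equation}
L_N=-\partial_\beta\ln W_N=\epsilon^2\,\partial_\epsilon\ln W_N\sim\epsilon^2\ln N.
\end{equation}
For two agents the error in Eq.~(\ref{twosided}) is then of order $\ln N/N$. The shift from $\beta$ to $\beta_N$ reduces it to $1/N$.

In summary, for almost every $\beta\in\mathcal B$, equiprobability by area yields the Boltzmann factor exactly when $|\nabla\phi|e^{-\beta\phi}$ is integrable. In that case $k$ agents become independent exactly when $k=o(N)$. For power laws the error is at most $k/N$, whatever the exponent. The critical value $\beta_*$ itself is not treated here.

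\section*{APPENDIX A: \underline{Slices and exceptional energies}}

At each point of $\Sigma_N(E)$ the total energy is differentiable with nonzero gradient. Secants therefore approach the hyperplane orthogonal to the unit normal $n=(\nabla\phi(x_i))_i/w$. It follows that the surface is countably rectifiable, with this tangent plane almost everywhere (Ref.~\onlinecite{afp}, Chap.~2).

The coarea formula (Ref.~\onlinecite{afp}, Theorem 2.93) states the following for a Lipschitz map from such a set to a Euclidean space of no larger dimension. The integral of $F$ times the tangential Jacobian equals the Lebesgue integral of the integrals of $F$ over the fibers. For the projection $x\mapsto x_I$ the squared Jacobian is
\begin{equation}
\det(\mathrm{Id}-n_In_I^{\mathsf T})=1-|n_I|^2=\sin^2\theta_I.
\end{equation}
On the part of the surface where $\sin\theta_I>0$, the fiber over almost every $x_I$ is $\Sigma_{N-k}(E-s)$. This proves Eq.~(\ref{slice}).

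We shall also need to pass from integrals over the energy to a single energy. Let $R_N\ge0$ be measurable functions that do not depend on $\beta$. For almost every $\beta\in\mathcal B$ and all large $N$,
\begin{equation}
e^{-\beta N\epsilon}R_N(N\epsilon)\le e^{|\beta|}N^2\int e^{-\beta y}R_N(y)\,dy.
\label{almost}
\end{equation}
Indeed, within each interval $[j,j+1)$, the function $R_N$ exceeds $N^2\int_j^{j+1}R_N$ on a set of measure at most $N^{-2}$. The values $\epsilon\in(0,K)$ for which $N\epsilon$ lies in one of these sets have measure at most $(K+1)N^{-2}$. The Borel--Cantelli lemma gives the claim for almost every $\epsilon$. Since $d\epsilon/d\beta=-v<0$, it holds for almost every $\beta$.

\section*{APPENDIX B: \underline{A local limit estimate}}

Choose a bounded set $G\subset\Omega$ of positive measure, on which $\phi$ is bounded, such that the image under $\phi$ of Lebesgue measure on $G$ has a bounded density. To find one, start from a set where $g>0$. By the coarea formula the image measure has a density, and we keep the points whose energy has density below a large constant.

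Fix $\beta\in\mathcal B$ and $K_0<\infty$, and write $\gamma=\gamma_\beta$. Let $\nu$ be a probability measure with
\begin{equation}
\tv(\nu,\gamma)\le\delta_0,\qquad\nu\le2\gamma\ \text{ on }G,\qquad\int\phi^4d\nu\le K_0,
\label{class}
\end{equation}
and let $v_\nu$ be the variance of $\phi$ under $\nu$. Put $n_0=\lfloor N/2\rfloor$ and take $n$ independent agents with law $\nu$, where $n_0\le n\le N$. Let $\mathcal G$ be the event that at least two of $n_0$ prescribed agents lie in $G$. Let $h_n$ be the density of the centered total energy on this event, so that $h_n$ has mass $\Pr(\mathcal G)$.

{\it If $\delta_0$ is small enough, then $h_n$ is continuous and there is a smooth $\tilde h_n$ such that, uniformly in $\nu$ and $n$,}
\begin{equation}
\sup|h_n-\tilde h_n|\le Ce^{-cN},\qquad\sup\big|\tilde h_n^{(l)}-\mathcal N_{nv_\nu}^{(l)}\big|\le CN^{-1-l/2}\quad(0\le l\le3).
\label{llt}
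\end{equation}
Here $\mathcal N_s$ is the centered Gaussian density with variance $s$.

The proof is the classical Fourier argument. Let $\chi$ be the characteristic function of the centered energy of one agent, and $\alpha$ the contribution of $G$ to it. For small $\delta_0$, both $v_\nu$ and $\nu(G)$ are bounded below. The Berry--Esseen lemma (Ref.~\onlinecite{petrov}, Chap.~V, Lemma 1) then provides a uniform $\xi_0>0$ with
\begin{equation}
|\chi(\xi)^n-e^{-nv_\nu\xi^2/2}|\le Cn|\xi|^3e^{-cn\xi^2}\qquad(|\xi|\le\xi_0).
\end{equation}
Define $\tilde h_n$ as the inverse Fourier transform of $\chi^n\mathbf 1_{|\xi|\le\xi_0}$. Multiplying by $|\xi|^l$ and integrating gives the second estimate in Eq.~(\ref{llt}).

For the first, note that $|\hat h_n-\chi^n|\le\Pr(\mathcal G^c)\le Ce^{-cN}$. This handles $|\xi|\le\xi_0$. Expanding according to the number of prescribed agents in $G$ also gives
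\begin{equation}
|\hat h_n|\le n_0^2\,|\alpha|^2\big(|\alpha|+\nu(G^c)\big)^{n_0-2}.
\end{equation}
When $\nu=\gamma$, absolute continuity and the Riemann--Lebesgue lemma give $|\alpha|+\nu(G^c)\le1-c$ for $|\xi|\ge\xi_0$. This persists, with $c/2$, after decreasing $\delta_0$. Plancherel's theorem gives $\int|\alpha|^2\le C$. Hence $\int_{|\xi|>\xi_0}|\hat h_n|\le Ce^{-cN}$, and Fourier inversion completes the proof.

\section*{APPENDIX C: \underline{Proof of result (II)}}

Fix $\beta>\beta_*$. Then $\av{(1+g)e^{\zeta\phi}}<\infty$ for some $\zeta>0$, and $W_N\ge\sqrt N\av g$ by the Cauchy--Schwarz inequality. Throughout, $N$ is large and $\kappa=k/N$. We may assume $\kappa\le1/4$, since otherwise the upper bounds are trivial and the lower bounds follow from a smaller marginal.

We write the area as a mixture of conditioned product measures, using
\begin{equation}
\frac1w=\int_0^\infty e^{-tw^2}\frac{dt}{\sqrt{\pi t}}.
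\label{laplace}
\end{equation}
Such a separation of variables is used for intrinsic volumes in Ref.~\onlinecite{sadok}. The expansion of a ratio of densities in Step 4 follows the method of Ref.~\onlinecite{df88}.

\medskip\noindent{\it 1. The mixing measure.}
For $t>0$ put
\begin{equation}
z_t=\av{e^{-tg^2}},\qquad\delta_t=1-z_t,\qquad\nu_t=z_t^{-1}e^{-tg^2}\gamma.
\end{equation}
Let $\epsilon+m_t$ and $v_t$ be the mean and the variance of $\phi$ under $\nu_t$. Define
\begin{equation}
\tau(y)=\frac{e^{-\beta y}}Z S_1(y),\qquad\tau_t(y)=\frac{e^{-\beta y}}Z\int_{\Sigma_1(y)}g\,e^{-tg^2}dA.
\end{equation}
Then $\int\tau_t\,dt/\sqrt{\pi t}=\tau$. The coarea formula gives $\int F\tau\,dy=\av{F(\phi)g}$ and $\int F\tau_t\,dy=\av{F(\phi)g^2e^{-tg^2}}$. Set
\begin{equation}
\Pi(dt\,dy)=\frac N{W_N}\,z_t^{N-1}\tau_t(y)\frac{dt\,dy}{\sqrt{\pi t}},\qquad D=y-\epsilon+(N-1)m_t.
\end{equation}
By Eq.~(\ref{laplace}), the mass of $\Pi$ is $N\av{g_1^2/w}/W_N=1$, with the convention $0/0=0$. The same computation gives the means
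\begin{equation}
\Pi[D]=L_N,\qquad\Pi[z_t]=\frac{N\,W_{N+1}}{(N+1)W_N}\ge\frac N{N+1}.
\end{equation}
In particular $\Pi[\delta_t]\le1/N$.

\medskip\noindent{\it 2. Typical parameters.}
Let $\mathcal T=\{\delta_t\le K\ln N/N,\ y\le K\ln N\}$. For a large constant $K$,
\begin{equation}
\int_{\mathcal T^c}(1+y)\,z_t^{N-2}\tau_t(y)\frac{dt\,dy}{\sqrt{\pi t}}\le N^{-6}.
\label{tail}
\end{equation}
Indeed, $z_t^{N-2}\le N^{-K/2}$ if the first condition fails, and $\int e^{\zeta y}\tau\,dy<\infty$ controls the second. Since $z_t|m_t|\le C$, it follows that $\Pi[(1+|D|)\mathbf 1_{\mathcal T^c}]\le CN^{-4}$.

The measure $\gamma-z_t\nu_t$ is positive, has mass $\delta_t$, and is dominated by $\gamma$. Splitting at $\phi=K\ln N$ shows that its integral of $\phi^r$ is at most $C(\delta_t\ln^rN+1/N)$, for $r=1,2$. On $\mathcal T$ we therefore have $\tv(\nu_t,\gamma)\le\delta_t$, condition (\ref{class}) holds for $\nu_t$, and
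\begin{equation}
|m_t|\le C\Big(\delta_t\ln N+\frac1N\Big),\qquad|v_t-v|\le C\frac{\ln^3N}N,\qquad|D|\le C\ln^2N.
\label{moments}
\end{equation}
Also $|D|\le C(1+N\delta_t)\ln N$ on $\mathcal T$. Averaging gives $|L_N|\le C\ln N$.

\medskip\noindent{\it 3. Decomposition of the area.}
Normalize the area as $d\mathsf A=Z^{-N}e^{-\beta E}dA$, and split it by $1=\sum_ig_i^2/w^2$. In the $i$th term we call agent $i$ {\it tagged}. Equation~(\ref{slice}), applied to all the other agents, gives
\begin{equation}
\int F\frac{g_i^2}{w^2}\,d\mathsf A=\int\prod_{j\ne i}\gamma(dx_j)\,\frac{e^{-\beta y}}Z\int_{\Sigma_1(y)}F\,\frac{g_i}w\,dA(x_i),
\label{tagged}
\end{equation}
where $y=E-\sum_{j\ne i}\phi(x_j)$. Let $\mathcal G$ refer to the last $n_0$ untagged agents, and discard $\mathcal G^c$ from each term. As $g_i\le w$, the discarded mass is at most
\begin{equation}
N\av{\mathbf 1_{\mathcal G^c}\,\tau(y)}=Z^{-N}e^{-\beta E}R_N(E),\qquad R_N(E)=N\int_{\mathcal G^c}S_1(y)\prod_{j\ne i}dx_j.
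\end{equation}
If $\tau$ is bounded, this is at most $Ce^{-cN}$. In general its integral over $E$ is $N\av g\Pr(\mathcal G^c)$, so Eq.~(\ref{almost}) gives the same bound for almost every $\beta$. This is the only step in the proof of (II) that restricts $\beta>\beta_*$.

Now insert Eq.~(\ref{laplace}) in Eq.~(\ref{tagged}). Let $I=\{1,\dots,k\}\setminus\{i\}$, and put
\begin{equation}
n=N-1-|I|,\qquad T=\sum_{j\in I}(\phi(x_j)-\epsilon-m_t).
\end{equation}
The centered energy of the other $n$ untagged agents must equal $-D-T$. Integrating them out, we find that $(i,t,y,x_I)$ carries the measure
\begin{equation}
\frac{W_N}N\,\Pi(dt\,dy)\,h_n(-D-T)\,\nu_t^{\otimes I}(dx_I),
\end{equation}
where $h_n$ is formed from $\nu_t$. For every $t$ we have $h_n\le CN/z_t$, by a union bound over the agents in $G$. By Eq.~(\ref{tail}), the total mass outside $\mathcal T$ is $O(N^{-4})$. On $\mathcal T$, Eqs.~(\ref{llt}) and (\ref{moments}) give
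\begin{equation}
\int h_n(-D-T)\,d\nu_t^{\otimes I}=h_{N-1}(-D)=\frac{1+O(N^{-1/2})}{\sqrt{2\pi Nv}}.
\end{equation}
The mass on $\mathcal T$ is thus finite and at least $cW_N/\sqrt N\ge c'$. In particular $0<S_N(E)<\infty$.

Up to an error $O(N^{-4})$, the law $f_{N,k}$ is therefore generated as follows. Choose $i$ uniformly. Independently, choose $(t,y)$ from the probability $\Pi^*$ proportional to $h_{N-1}(-D)\mathbf 1_{\mathcal T}\Pi$. The tagged agent has energy $y$, and $x_I$ has density
\begin{equation}
\Phi=h_n(-D-T)/h_{N-1}(-D)
\end{equation}
with respect to $\nu_t^{\otimes I}$. Since $d\Pi^*/d\Pi=1+O(N^{-1/2})$ on $\mathcal T$,
\begin{equation}
\Pi^*[\delta_t]\le2/N,\qquad\Pi^*[D]=L_N+O(1).
\label{means}
\end{equation}

\medskip\noindent{\it 4. Expansion of $\Phi$.}
Fix $(t,y)\in\mathcal T$. Replace $h_n$ by $\tilde h_n$ and apply Taylor's formula in $T$. Equation~(\ref{llt}) gives
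\begin{equation}
\Phi=a_0-a_1T-\tfrac12a_2T^2+O\big(|T|^3N^{-3/2}+e^{-cN}\big),
\end{equation}
with
\begin{equation}
a_1=\frac D{Nv}\big(1+O(\kappa)\big)+O\Big(\frac1N\Big),\qquad a_2=\frac{1+O(\kappa+N^{-1/2})}{Nv}.
\end{equation}
Under $\nu_t^{\otimes I}$ the variable $T$ is centered, and the mean of $|T|^3$ is $O(k^{3/2})$. The normalization of $\Phi$ then determines $a_0$, and we obtain
\begin{equation}
\Phi=1-a_1T-\frac{T^2-|I|v_t}{2Nv}+O(\kappa^{3/2})\qquad\text{in }L^1(\nu_t^{\otimes I}).
\label{expansion}
\end{equation}

\medskip\noindent{\it 5. The upper bound.}
The event $i\le k$ has probability $\kappa$. For $i>k$, Eq.~(\ref{expansion}) gives $\Phi=1-DT/(Nv)+O(\kappa)$ in $L^1$. Let $U=\sum_{j\le k}(\phi(x_j)-\epsilon)=T+km_t$. We have $\|\nu_t^{\otimes k}-\gamma^{\otimes k}\|\le2k\delta_t$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\|T\nu_t^{\otimes k}-U\gamma^{\otimes k}\|\le k|m_t|+(2k\delta_t)^{1/2}(Ck)^{1/2}\le Ck\frac{\ln^2N}{\sqrt N}.
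\end{equation}
Multiplied by $|D|/(Nv)$, this is $O(\kappa)$. Averaging with Eq.~(\ref{means}), we find
\begin{equation}
\|f_{N,k}-(1-\lambda U)\gamma^{\otimes k}\|\le C\kappa,\qquad\lambda=\frac{L_N}{Nv}.
\label{linear}
\end{equation}
Finally, $e^{-\lambda U}-1+\lambda U$ is nonnegative, and its mean is $\av{e^{-\lambda U}}-1=O(k\lambda^2)=O(\kappa)$. So $(1-\lambda U)\gamma^{\otimes k}$ is within $O(\kappa)$ of $\gamma_{\beta+\lambda}^{\otimes k}$. This proves Eq.~(\ref{upper}).

\medskip\noindent{\it 6. The lower bound.}
By passing to a marginal, it suffices to treat $k=2j$ with $\kappa$ below a small constant. Divide the $k$ agents into two blocks of size $j$, and split $U=U_1+U_2$ accordingly. Put
\begin{equation}
F_r=\tanh(U_r/\sqrt j)-\av{\tanh(U_r/\sqrt j)}\qquad(r=1,2).
\end{equation}
Let $\omega=\sqrt k\,\ln^2N/N$. Then $\omega\le\sqrt\kappa$, $\omega^2=O(\kappa^{3/2})$ and $|a_1|\sqrt k=O(\omega)$.

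The decomposition of $\gamma$ in Step 2 couples $\nu_t$ and $\gamma$ with a mean absolute energy difference $O(\ln^2N/N)$. Since $\tanh$ is Lipschitz, the first of the following estimates holds, with $T_r=U_r-jm_t$:
\begin{equation}
\int F_r\,d\nu_t^{\otimes j}=O(\omega),\qquad\int T_rF_r\,d\nu_t^{\otimes j}\ge c\sqrt j.
\label{tests}
\end{equation}
For the second, $\xi=T_r/\sqrt j$ is centered, with variance bounded below and fourth moment bounded above. The Paley--Zygmund inequality bounds the mean of $\xi\tanh\xi$ below, and the shift $\sqrt j\,m_t$ in the argument of $\tanh$ tends to zero.

Suppose that $i>k$, and integrate $F_1F_2$ against Eq.~(\ref{expansion}) with $T=T_1+T_2$. By Eq.~(\ref{tests}), the term $-T_1T_2/(Nv)$ contributes at most $-c\kappa$. All the other terms contribute $O(\omega^2+\kappa\omega+\kappa^{3/2})=O(\kappa^{3/2})$.

Suppose instead that $i\le k$. Then $\Phi=1+O(\sqrt\kappa)$ in $L^1$. With $\Phi$ replaced by $1$, the two blocks are independent given $(t,y)$, and $F_r$ has mean $O(\omega)$ on the untagged block. This case has probability $\kappa$, so it also contributes $O(\kappa^{3/2})$.

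For small $\kappa$, the mean of $F_1F_2$ under $f_{N,k}$ is therefore at most $-c\kappa$. The same bound holds for their covariance, since $F_1$ and $F_2$ have equal means by symmetry. The covariance vanishes under any product measure, and $|F_r|\le2$. This proves Eq.~(\ref{lower}).

By the moment bounds just used, $\av{|U|}$ is of exact order $\sqrt k$. Equation~(\ref{linear}) gives $\|f_{N,k}-\gamma^{\otimes k}\|=|\lambda|\av{|U|}+O(\kappa)$. Combining this with Eq.~(\ref{lower}) proves Eq.~(\ref{twosided}).

\section*{APPENDIX D: \underline{Proof of result (III)}}

Let $\beta\in\mathcal B$ with $\beta<\beta_*$, and suppose that the area is finite for all large $N$. Keep the notation $\mathsf A$ and $\tau$, and put
\begin{equation}
M(Y)=\av{g\,\mathbf 1_{\phi\le Y}}=\int_0^Y\tau(y)\,dy.
\end{equation}

First we bound the total area from below. Let $p$ be the density, on the event $\mathcal G$, of the energy of $N-1$ independent agents with law $\gamma$. Equation~(\ref{slice}) with $k=N-1$ gives $\mathsf A(\Sigma_N(E))\ge\int\tau(y)\,p(E-y)\,dy$.

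Let $\eta>0$ be small, $N$ large and $0\le y\le2\eta N$. Choose $\beta'$ so that the mean energy under $\gamma_{\beta'}$ is $(E-y)/(N-1)$. Then $|\beta'-\beta|\le C\eta$. The measure $\nu=\gamma_{\beta'}$ satisfies condition (\ref{class}), and its relative entropy $H$ with respect to $\gamma$ is at most $C_1\eta^2$, with $C_1$ independent of $\eta$. Changing measure to $\nu$ gives $p(E-y)=e^{-(N-1)H}h_{N-1}(0)$. By Eq.~(\ref{llt}),
\begin{equation}
\mathsf A(\Sigma_N(E))\ge cN^{-1/2}e^{-C_1\eta^2N}M(2\eta N).
\label{total}
\end{equation}
In particular $M$ is finite everywhere, and the area is positive for large $N$.

Next let $R_N(E)$ be the area of the part of $\Sigma_N(E)$ where every agent has energy at most $\eta N$. The coarea formula and $w\le\sum_ig_i$ give
\begin{equation}
\int Z^{-N}e^{-\beta y}R_N(y)\,dy\le N\,M(\eta N).
\end{equation}
Apply Eq.~(\ref{almost}) for every rational $\eta$, and divide by Eq.~(\ref{total}). For almost every $\beta$, all small rational $\eta$ and all large $N$,
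\begin{equation}
\Pr\Big(\max_i\phi(x_i)\le\eta N\Big)\le CN^{7/2}e^{C_1\eta^2N}\frac{M(\eta N)}{M(2\eta N)}.
\label{ratio}
\end{equation}

Choose $0<\theta<\beta_*-\beta$, so that $\av{ge^{-\theta\phi}}=\infty$, and a small rational $\eta<\theta/(8C_1)$. We claim that $M(2\eta N)\ge e^{\theta\eta N/4}M(\eta N)$ for infinitely many $N$. Otherwise, iteration along $N=2^j$ and monotonicity would give $M(Y)\le Ce^{\theta Y/2}$, and $\av{ge^{-\theta\phi}}$ would be finite. Along these $N$, the probability in Eq.~(\ref{ratio}) tends to zero exponentially.

When some agent has energy above $\eta N$, we have $\sum_i\min(\phi(x_i),K)\le N(\epsilon-\eta)+K$ for every $K>0$. Along the subsequence, symmetry gives
\begin{equation}
\limsup\int\min(\phi,K)\,df_{N,1}\le\epsilon-\eta.
\end{equation}
For large $K$, the bounded continuous function $\min(\phi,K)$ has mean above $\epsilon-\eta/2$ under $\gamma_\beta$. Hence $f_{N,1}$ does not converge weakly to $\gamma_\beta$.

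\end{document}
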